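\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}[section]
\newtheorem{cor}[mth]{Corollary}
\newtheorem{lem}[mth]{Lemma}
\newtheorem{prop}[mth]{Proposition}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\calH}{\mathscr H}
\newcommand{\calV}{\mathscr V}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfu}{\mathbf u}
\newcommand{\1}{\mathbf 1}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Lap}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Var}{\operatorname{Var}}
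\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Universality near a point charge]{The random normal matrix model: universality near a point charge, in the bulk and on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determinantal two-dimensional Coulomb gas near an inserted point charge. In the bulk we prove, for every admissible potential, that a non-atomic blow-up of the equilibrium measure determines the scaling limit. This removes the symmetry, smoothness and topological hypotheses from the universality theorem of Ameur, Kang and Seo. At boundary points we prove universality whenever the blow-up of the droplet has infinite area. In the remaining case only finitely many particles survive, and universality can fail. Applications include the conjecture of Ameur, Kang, Makarov and Wennman on cusps and double points, and a central limit theorem for the logarithm of the characteristic polynomial under purely local assumptions.
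\end{abstract}

\maketitle

\section{Introduction and main results}

A point charge inserted in a planar Coulomb gas changes the statistics of the nearby particles. One expects the outcome to depend only on the charge and on the leading behaviour of the equilibrium measure at the point of insertion. In the determinantal case, Ameur, Kang and Seo \cite{AKS} confirmed this at bulk points, provided that the potential is a radial function plus a harmonic polynomial and that the droplet is connected with a regular outer boundary. For a smaller class of potentials they deduced a central limit theorem for the logarithm of the characteristic polynomial.

In this article we prove universality in the bulk for all admissible potentials. We then let the charge sit on the boundary of the droplet, where it may meet a corner or approach a cusp. There the limit is described by a space of entire functions whose growth is governed by an obstacle problem. We also free the central limit theorem from its global hypotheses.

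\subsubsection*{General notation}
$D(a;r)$ is an open disk, $\C^*=\C\setminus\{0\}$, and $\Pol(n)$ is the space of analytic polynomials of degree less than $n$. We put $\Lap=\partial\dbar$ and $dA=dxdy/\pi$, and we identify a function $g$ with the measure $g\,dA$. The potential $U^\mu(z)=\int\log|z-w|^2\,d\mu(w)$ then satisfies $\Lap U^\mu=\mu$. A \textit{cocycle} is a factor $g(z)\bar g(w)$ with $|g|=1$. Integrals with no indicated measure are taken against $dA$, and $C$ denotes a positive constant which may change from line to line.

\subsection{The Random Normal Matrix model}
We call $Q:\C\to\R\cup\{+\infty\}$ \textit{admissible} if it is lower semicontinuous, is finite on a set of positive area, and satisfies
\begin{equation}\label{gro}
\liminf_{\zeta\to\infty}\frac{Q(\zeta)}{\log|\zeta|}>2.
\end{equation}
The \textit{equilibrium measure} $\sigma$ is the probability measure which minimizes $\int(Q-\frac12U^\mu)\,d\mu$, and its compact support $S$ is the \textit{droplet}. By \cite[Theorem I.1.3]{ST}, there is a function $\check Q=U^\sigma+\mathrm{const.}$ such that
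\begin{equation}\label{frost}
\check Q\le Q\quad\text{a.e. on }\C,\qquad \check Q\ge Q\quad\text{on }S.
\end{equation}
The \textit{coincidence set} $S^*=\{Q\le\check Q\}$ is compact and contains $S$.

Fix $c>-1$, points $p_n\in S^*$ and scales $r_n>0$. We insert the charge $c$ at $p_n$ by setting
$$V_n(\zeta)=Q(\zeta)-\tfrac{2c}n\log|\zeta-p_n|.$$
For large $n$ we pick $\{\zeta_j\}_1^n$ with probability density proportional to
$$\prod_{j<k}|\zeta_j-\zeta_k|^2\prod_je^{-nV_n(\zeta_j)}.$$
This process is determinantal. Its correlation kernel is
$$\bfK_n(\zeta,\eta)=\sum_{j=0}^{n-1}e_j(\zeta)\bar e_j(\eta)e^{-nV_n(\zeta)/2-nV_n(\eta)/2},$$
where the $e_j$ are the orthonormal polynomials in $L^2(e^{-nV_n})$. We write $\bfR_n(\zeta)=\bfK_n(\zeta,\zeta)$. Our object of study is the rescaled process
$$z_j=r_n^{-1}(\zeta_j-p_n),\qquad j=1,\ldots,n.$$

Given a weight $\phi$, put $d\mu_\phi=|z|^{2c}e^{-\phi}\,dA$. We write $\|\cdot\|_\phi$ for the norm in $L^2(\mu_\phi)$, and $L^2_a(\mu_\phi)$ for the subspace of entire functions.

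\begin{defn}
Let $\calH$ be a closed subspace of $L^2_a(\mu_\phi)$ with reproducing kernel $L$. The \textit{$\calH$-field} is the determinantal point field with correlation kernel
\begin{equation}\label{kern}
K(z,w)=L(z,w)\,|zw|^c\,e^{-\phi(z)/2-\phi(w)/2}.
\end{equation}
We say that $\{z_j\}_1^n$ \textit{converges to the $\calH$-field} if it has a correlation kernel of the form \eqref{kern} with $L_n,\phi_n$ in place of $L,\phi$, where $L_n\to L$ locally uniformly on $\C^2$ and $|z|^{2c}e^{-\phi_n}\to|z|^{2c}e^{-\phi}$ in $L^1_\loc$.
\end{defn}

In that case all $k$-point functions converge in $L^1_\loc$, so the point processes converge. Adding an entire harmonic function to $\phi$ changes the kernel of the $L^2_a(\mu_\phi)$-field only by a cocycle.

\begin{ex}
For $\phi=\tau|z|^{2\lambda}$ the space $L^2_a(\mu_\phi)$ has the Mittag-Leffler kernel
\begin{equation}\label{ml}
L(z,w)=\lambda\tau^{(1+c)/\lambda}\sum_{j=0}^\infty\frac{(\tau^{1/\lambda}z\bar w)^j}{\Gamma((j+1+c)/\lambda)}.
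\end{equation}
The case $\lambda=1$, $c=0$ is the Ginibre field.
\end{ex}

\subsection{Main results}
We begin in the bulk.

\begin{mth}\label{bulk}
Let $Q$ be admissible and suppose that $r_n^{-1}\dist(p_n,\C\setminus S^*)\to\infty$. Suppose that the measures $\nu_n(E)=n\sigma(p_n+r_nE)$ converge vaguely to a measure $\nu$ without atoms, and let $\phi$ be subharmonic with $\Lap\phi=\nu$. Then $\{z_j\}_1^n$ converges to the $L^2_a(\mu_\phi)$-field.

In particular this holds with $p_n=0$, $r_n=n^{-1/2\lambda}$ and $\phi=Q_0$ if $0\in\Int S$ and
\begin{equation}\label{candec}
Q(\zeta)=Q_0(\zeta)+h(\zeta)+o(|\zeta|^{2\lambda}),\qquad(\zeta\to0),
\end{equation}
where $Q_0$ is continuous and homogeneous of degree $2\lambda>0$, and $h$ is harmonic near $0$.
\end{mth}

Theorem 1.1 of \cite{AKS} is the special case described at the beginning, in which $Q_0=\tau|z|^{2\lambda}$ and the limit is \eqref{ml}. For a general $Q_0$, that paper shows that subsequential limits are dominated by the kernel of $L^2_a(\mu_{Q_0})$. Theorem \ref{bulk} gives equality, and it does not require $Q_0$ or $\Lap Q_0$ to be positive definite. Earlier results on bulk singularities are found in \cite{AS,AS2} and, for smooth semipositive line bundles on compact Riemann surfaces, in \cite{MS}. For regular bulk points see \cite{AHM,Be}.

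The theorem also applies to rough potentials. Take $c=0$ and any admissible $Q$. By Lebesgue's differentiation theorem, the Ginibre field appears at almost every point of $\Int S$ at which the absolutely continuous part of $\sigma$ has positive density.

\smallskip

We now allow boundary points. Assume that $0\in S^*$ and that, near $0$, the distribution $\Lap Q$ is a function satisfying
\begin{equation}\label{hyp}
\Lap Q(\zeta)=(1+o(1))\,q(\zeta),\qquad(\zeta\to0),
\end{equation}
where $q$ is continuous and strictly positive on $\C^*$, and homogeneous of degree $2\lambda-2$ with $\lambda>0$. Put $r_n=n^{-1/2\lambda}$ and fix a continuous solution $Q_0$ of $\Lap Q_0=q$. We consider two cases:
\begin{itemize}
\item[(A)] $p_n=0$, and the $o(1)$ in \eqref{hyp} is $O(|\zeta|^\epsilon)$ for some $\epsilon>0$, as in \cite{AKS};
\item[(B)] $q$ is constant, and $p_n\in S^*$ is an arbitrary sequence tending to $0$.
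\end{itemize}
Suppose that $Q$ is H\"older continuous in a neighbourhood of $S\cup\{0\}$, and write
$$S_n=r_n^{-1}(S-p_n),\qquad u_n(z)=n(Q-\check Q)(p_n+r_nz).$$
We show in Lemma \ref{blow} that every subsequence has a further subsequence along which
\begin{equation}\label{bl}
u_n\to u\ \text{ locally uniformly},\qquad \1_{S_n}\to\1_\Gamma\ \text{ in }L^1_\loc,\qquad \Gamma=\{u=0\}.
\end{equation}
We call $\Gamma$ a \textit{blow-up} of the droplet. If $\Gamma$ has positive area, then $u$ is determined by $q$ and $\Gamma$. We define
$$\calH_\Gamma=\bigl\{f\in L^2_a(\mu_{Q_0});\ |f(z)|^2\le C(1+|z|)^Ne^{Q_0(z)-u(z)}\text{ for some }C,N\bigr\}.$$

\begin{mth}\label{edge}
Let $Q$ be admissible and H\"older continuous in a neighbourhood of $S\cup\{0\}$. Assume \eqref{hyp} and one of {\rm(A)}, {\rm(B)}. The following holds along any subsequence satisfying \eqref{bl}.
\begin{itemize}
\item[(i)] If $\Gamma$ has infinite area, then $\calH_\Gamma$ is a closed, infinite-dimensional subspace of $L^2_a(\mu_{Q_0})$, and $\{z_j\}_1^n$ converges to the $\calH_\Gamma$-field.
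\item[(ii)] If $\Gamma$ has finite area, then each limit point of $\{z_j\}_1^n$ has a bounded number of particles.
\end{itemize}
\end{mth}

Thus every limit with infinitely many particles is determined by $q$, $c$ and $\Gamma$. No assumption is made on the topology of $S$ or on the regularity of $\partial S$. If the sets $S_n$ converge to a set of infinite area, as they do at a smooth boundary point or at a corner, then there is no need to pass to a subsequence. We do not prove that the blow-up in case (A) is always unique.

For $c=0$ and regular boundary points, universality was proved for real-analytic potentials by Hedenmalm and Wennman \cite{HW}, and for droplets with several analytic boundary components by Cronvall and Wennman \cite{CW}. Limits with a charge on the boundary were computed in \cite{BLY} for the Ginibre potential and for the lemniscate potentials $|\zeta|^{2k}-2k^{-1/2}\re\zeta^k$. For the latter, $\Gamma=\{\re z^k\ge0\}$. Theorem \ref{edge} shows that these limits are universal.

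When $\Gamma$ is a strip or a half-plane and $c=0$, the kernel is elementary.

\begin{cor}\label{strip}
In case {\rm(B)} of Theorem \ref{edge}, let $q=1$, $c=0$ and $\Gamma=\{a\le\re z\le b\}$, where $-\infty\le a<b\le\infty$. Then the limiting field has correlation kernel
$$K(z,w)=e^{z\bar w-|z|^2/2-|w|^2/2}\,\frac1{\sqrt{2\pi}}\int_{2a}^{2b}e^{-(z+\bar w-t)^2/2}\,dt.$$
\end{cor}

Ameur, Kang, Makarov and Wennman \cite[Section 1]{AKMW} rescale about points which approach a cusp or a double point of $\partial S$, chosen so that the blow-up is the strip $|\re z|\le T$. They conjecture that the limit is the above kernel with $(a,b)=(-T,T)$. Corollary \ref{strip} proves this for every $T>0$. The conjecture had been verified for one model with a double point \cite{KLY}. See \cite{A} for its recent status and for the same kernels in the almost Hermitian regime.

The restriction to infinite area in (i) cannot be dropped.

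\begin{ex}
Let $k=2$ or $k=4$. Let $Q$ be radial and locally Lipschitz, positive for $0<|\zeta|<1$, equal to $|\zeta|^2$ for $|\zeta|\le\frac12$, and equal to $(|\zeta|-1)^k$ for $|\zeta|\ge\frac34$. The droplet is an annulus of inner radius $1$, and $\check Q=0$ in the unit disk. Hence $0\in S^*$, and the data $q=1$, $u=|z|^2$, $\Gamma=\{0\}$ are the same for both values of $k$.

Take $p_n=0$ and $c=-2/3$. For $|z|\le\sqrt n/2$ the rescaled $1$-point function is
$$|z|^{-4/3}e^{-|z|^2}\sum_{j=0}^{n-1}\frac{n^{-j-1/3}|z|^{2j}}{h_j},\qquad h_j=\int|\zeta|^{2j-4/3}e^{-nQ}.$$
Here $h_j\ge C^{-1}n^{-1/k}$ for all $j$, and $h_0=\Gamma(1/3)n^{-1/3}+O(n^{-1/k})$. For $k=2$ the limit is $|z|^{-4/3}e^{-|z|^2}/\Gamma(1/3)$, so the charge captures one particle. For $k=4$ the limit is $0$.
\end{ex}

Our last result concerns $Y_n=\sum_1^n\log|\zeta_j|$, the logarithm of the modulus of the characteristic polynomial at the charge.

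\begin{mth}\label{clt}
Let $Q$ be admissible, let $p_n=0\in\Int S$, and assume \eqref{hyp}. Then
$$\log\bfE_n\,e^{2t(Y_n-\bfE_nY_n)}=\Bigl(\frac1{2\lambda}+o(1)\Bigr)t^2\log n,$$
where $o(1)\to0$ uniformly for $t$ in compact subsets of $(-1-c,\infty)$. In particular, $2(Y_n-\bfE_nY_n)/\sqrt{\log n}$ converges in distribution to the centered normal law of variance $1/\lambda$.
\end{mth}

In \cite[Theorem 1.2]{AKS} the central limit theorem is proved when $Q$ is $|\zeta|^{2\lambda}$ plus a harmonic polynomial, under the same topological hypotheses as before. At regular points of regular droplets, finer asymptotics of Fisher-Hartwig type are known \cite{WW,BDHK}.

\subsection{Outline of the strategy and plan of the paper}
We use neither Ward identities nor asymptotics of orthogonal polynomials. Instead we trap the limiting space between two others. From below, we show that every entire function which is square integrable against the blow-up of $e^{-n\check Q}$ is a limit of weighted polynomials. From above, the maximum principle places all limits in $\calH_\Gamma$. In the bulk the lower space is already the whole Bergman space. On the boundary the main point is that the lower space is dense in the upper one. We prove this with multipliers which are holomorphic off $\Gamma$ and decay rapidly at infinity.

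The compactness argument and the upper bound by Fatou's lemma come from \cite{AKM,AKS}, and the use of $\dbar$-estimates with the weight $\check Q$ from \cite{AHM,Be}. Two-sided extremal bounds are also the framework of \cite{CW}, where the lower bound rests on an explicit construction along analytic curves.

Section \ref{s2} gives a general convergence criterion and proves Theorem \ref{bulk}. Section \ref{s3} describes the blow-ups. Section \ref{s4} proves Theorem \ref{edge} and Corollary \ref{strip}, and Section \ref{s5} proves Theorem \ref{clt}.

\section{Limiting kernels and universality in the bulk}\label{s2}

\subsection{Normalization and compactness}

\begin{lem}\label{norm}
Let $\tilde\psi_n$ and $\psi$ be subharmonic on $\C$, with $\Lap\tilde\psi_n\to\Lap\psi$ vaguely. There are analytic polynomials $H_n$ such that $\tilde\psi_n-\re H_n\to\psi$ in $L^1_\loc$. If $\Lap\tilde\psi_n\to\Lap\psi$ in $L^s_\loc$ for some $s>1$, the convergence is locally uniform.
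\end{lem}

\begin{proof}
Let $\chi$ be a continuous cut-off function equal to $1$ on $D(0;2R)$. Then $U^{\chi\Lap\tilde\psi_n}\to U^{\chi\Lap\psi}$ in $L^1_\loc$. The function $\tilde\psi_n-\psi-U^{\chi\Lap\tilde\psi_n}+U^{\chi\Lap\psi}$ is harmonic in $D(0;2R)$, so on $D(0;R)$ it is within $1/n$ of a harmonic polynomial. A diagonal argument in $R$ gives the first claim. The second follows from interior estimates for $\Lap$.
\end{proof}

Given polynomials $H_n$, we put
\begin{equation}\label{resc}
\begin{gathered}
\phi_n(z)=nQ(p_n+r_nz)-\re H_n(z),\qquad\psi_n(z)=n\check Q(p_n+r_nz)-\re H_n(z),\\
\calH_n=\{Pe^{-H_n/2};\ P\in\Pol(n)\}.
\end{gathered}
\end{equation}
The process $\{z_j\}_1^n$ is the $\calH_n$-field, where $\calH_n$ carries the norm $\|\cdot\|_{\phi_n}$. If $f\in L^2_a(\mu_{\psi_n})$, then $F=fe^{H_n/2}$ satisfies $\int_{|z|>1}|F|^2|z|^{2c-2n}<\infty$, so $F$ is a polynomial of degree less than $n-1-c<n$. Together with \eqref{frost}, this gives the first of the following two conditions.
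\begin{itemize}
\item[(P1)] $\psi_n$ is subharmonic, $\psi_n\le\phi_n$ a.e., and $\calH_n$ is a finite-dimensional space with $L^2_a(\mu_{\psi_n})\subset\calH_n\subset L^2_a(\mu_{\phi_n})$.
\item[(P2)] $\phi_n\to\phi$ and $\psi_n\to\psi$ in $L^1_\loc$, where $\psi$ is subharmonic and $\Lap\psi$ has no atoms.
\end{itemize}
Until the end of Subsection \ref{crit} we assume only (P1) and (P2). We write $L_n$ for the reproducing kernel of $\calH_n$.

For $f$ holomorphic in $D=D(z;t)$, the subharmonicity of $\log|f|$ and Jensen's inequality give
\begin{equation}\label{pt}
|f(z)|^2\le t^{-2}\exp\Bigl\{t^{-2}\int_D(\phi_n(w)-2c\log|w|)\,dA(w)\Bigr\}\int_D|f|^2\,d\mu_{\phi_n}.
\end{equation}
Hence $L_n(z,z)$ is locally bounded, uniformly for large $n$. Moreover, each sequence $f_n\in\calH_n$ with bounded norms is a normal family. We call its subsequential limits \textit{limit functions}.

The next lemma is an elementary case of a theorem of Demailly and Koll\'ar \cite{DK}.

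\begin{lem}\label{dens}
The densities of $\mu_{\phi_n}$ and $\mu_{\psi_n}$ converge in $L^1_\loc$ to those of $\mu_\phi$ and $\mu_\psi$. Consequently, if $f_n\to f$ locally uniformly, then $\|f\|_\phi\le\liminf\|f_n\|_{\phi_n}$.
\end{lem}

\begin{proof}
Fix $s<\infty$ and $z_0\in\C$. Choose a disk $D$ about $z_0$, of radius less than $1/2$, with $\Lap\psi(\bar D)<1/2s$. For large $n$ the restriction $\eta_n$ of $\Lap\psi_n$ to $D$ has mass less than $1/2s$. The functions $\psi_n-U^{\eta_n}$ are harmonic and bounded in $L^1(D)$, hence uniformly bounded near $z_0$. If $\eta_n\ne0$, Jensen's inequality gives
$$e^{-sU^{\eta_n}(z)}\le\frac1{\eta_n(D)}\int\frac{d\eta_n(w)}{|z-w|},\qquad z\in D.$$
So $e^{-\psi_n}$, and with it $e^{-\phi_n}$, is bounded in $L^s_\loc$ for every $s<\infty$. These sequences converge locally in measure, hence in every $L^s_\loc$. Finally, $|z|^{2c}\in L^{s'}_\loc$ for some $s'>1$, so H\"older's inequality applies.
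\end{proof}

\subsection{A $\dbar$-estimate}
Put $\kappa(z)=(2+|z|)^{-2}\log^{-2}(2+|z|)$. Part (a) below is H\"ormander's estimate \cite{Ho}. Part (b) combines it with a Hardy inequality, in the spirit of the magnetic Hardy inequalities of \cite{LW}. It needs no pointwise lower bound for $b$.

\begin{lem}\label{hor}
Let $\Psi$ be subharmonic on $\C$, with $\Lap\Psi\ge b$ for a locally integrable function $b\ge0$. Let $g\in L^2(e^{-\Psi})$ have compact support.
\begin{itemize}
\item[(a)] If $b$ is bounded away from $0$ near $\supp g$, then $\dbar v=g$ has a solution with $\int|v|^2e^{-\Psi}\le\int|g|^2b^{-1}e^{-\Psi}$.
\item[(b)] If $\Lap\Psi\ge(1+|z|^2)^{-2}$, then $\dbar v=g$ has a solution with $\int|v|^2e^{-\Psi}\le C\int|g|^2(b+\kappa)^{-1}e^{-\Psi}$, where $C$ is absolute.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $\Psi$ is smooth. For $\xi\in C_0^\infty$ put $T\xi=\partial\xi-\xi\partial\Psi$, so that $-T$ is the formal adjoint of $\dbar$ in $L^2(e^{-\Psi})$. Integration by parts gives
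\begin{equation}\label{bkn}
\int|T\xi|^2e^{-\Psi}=\int|\dbar\xi|^2e^{-\Psi}+\int|\xi|^2\Lap\Psi\,e^{-\Psi}.
\end{equation}
By the Hahn-Banach theorem, an inequality $\int W|\xi|^2e^{-\Psi}\le\int|T\xi|^2e^{-\Psi}$ for all $\xi$ yields a solution with $\int|v|^2e^{-\Psi}\le\int|g|^2W^{-1}e^{-\Psi}$. For (a) we take $W=b$.

For (b), let $y=|\xi|e^{-\Psi/2}$. Since $\dbar(y^2)=(\bar\xi\,\dbar\xi+\xi\,\overline{T\xi})e^{-\Psi}$, we have $|\nabla y|\le(|\dbar\xi|+|T\xi|)e^{-\Psi/2}$ a.e. The one-dimensional Hardy inequality in the variable $\log|z|$, applied after cutting $y$ off on the unit disk, gives
$$\int\kappa y^2\le C\int|\nabla y|^2+C\int_{D(0;2)}y^2.$$
If $\Lap\Psi\ge1/100$ on $D(0;2)$, then by \eqref{bkn} the right side is at most $C\int|T\xi|^2e^{-\Psi}$. We may therefore take $W=(b+\kappa)/C$.

In general we apply this to radial mollifications $\Psi_\eps\downarrow\Psi$, for which $\Lap\Psi_\eps\ge b_\eps$ and $b_\eps\to b$ a.e. On the right sides we use $e^{-\Psi_\eps}\le e^{-\Psi}$ and dominated convergence. A weak limit of the solutions satisfies the required bound, by monotone convergence.
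\end{proof}

When $c>0$ the charge destroys the subharmonicity of the weight. We compensate by spending part of the Riesz mass.

\begin{lem}\label{charge}
Let $\omega$ be subharmonic, with $\Lap\omega\ge b\ge0$. Suppose that $\rho\ge1$ and $M:=\Lap\omega(D(0;\rho))\ge c+1$. If $g\in L^2(\mu_\omega)$ has compact support in $\{|z|>4\rho\}$, then $\dbar v=g$ has a solution with
$$\|v\|_\omega^2\le C\int\frac{|g|^2}{b+\kappa}\,d\mu_\omega.$$
The constant depends only on $c$, $\rho$, and upper bounds for $M$, $\sup_{D(0;4\rho)}\omega$ and $\mu_\omega(D(0;2\rho))$.
\end{lem}

\begin{proof}
Let $\eta$ be the restriction of $\Lap\omega$ to $D(0;\rho)$, and put
$$\Psi=\omega-U^\eta+(M-c)\log(1+|z|^2).$$
Then $\Lap\Psi\ge b\1_{\{|z|\ge\rho\}}+(1+|z|^2)^{-2}$. On $\{|z|\ge2\rho\}$ the difference $\Psi-(\omega-2c\log|z|)$ is bounded in terms of $M$ and $c$. So Lemma \ref{hor}(b) gives the required bound for the integral of $|v|^2\,d\mu_\omega$ over $\{|z|\ge2\rho\}$. Since $v$ is holomorphic in $D(0;4\rho)$,
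$$\sup_{D(0;2\rho)}|v|^2\le C\int_{2\rho<|z|<4\rho}|v|^2\le C\int_{|z|>2\rho}|v|^2\,d\mu_\omega.$$
This takes care of the remaining integral.
\end{proof}

\subsection{A convergence criterion}\label{crit}
Let $\calH_-$ be the closure of $L^2_a(\mu_\psi)$ in $L^2_a(\mu_\phi)$.

\begin{prop}\label{main}
Assume {\rm(P1)} and {\rm(P2)}.
\begin{itemize}
\item[(a)] Each $f\in\calH_-$ is the locally uniform limit of functions $f_n\in\calH_n$ with $\limsup\|f_n\|_{\phi_n}\le\|f\|_\phi$.
\item[(b)] If every limit function belongs to $\calH_-$, then $L_n$ converges locally uniformly on $\C^2$ to the reproducing kernel $L$ of $\calH_-$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By a diagonal argument it suffices to treat $f\in L^2_a(\mu_\psi)$ with $f\ne0$.

We first note that $\Lap\psi(\C)>c+1$. Otherwise, for $r\ge1$, the mean of $\psi$ on $|z|=r$ is at most $(c+1)\log r^2+C$, while the mean of $\log|f|^2$ is at least $-C$. By Jensen's inequality the mean of $|f|^2|z|^{2c}e^{-\psi}$ is then at least $C^{-1}r^{-2}$, which contradicts $\|f\|_\psi<\infty$.

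Choose $\rho\ge1$ with $\Lap\psi(D(0;\rho))>c+1$. By (P2) and Lemma \ref{dens}, Lemma \ref{charge} applies to $\omega=\psi_n$ and $b=0$ for all large $n$, with one and the same constant.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R>4\rho$ put $\chi_R(z)=\chi(\log\log|z|-\log\log R)$, with $\chi_R=1$ on $D(0;R)$. Then $|\dbar\chi_R|^2\le C\kappa$. We obtain solutions $v_n$ of $\dbar v_n=f\dbar\chi_R$ with
$$\limsup_{n\to\infty}\|v_n\|_{\psi_n}^2\le C\int_{|z|\ge R}|f|^2\,d\mu_\psi=:\eps(R)^2,$$
where $C$ does not depend on $R$. The function $f_n=\chi_Rf-v_n$ lies in $L^2_a(\mu_{\psi_n})\subset\calH_n$. Since $\|v_n\|_{\phi_n}\le\|v_n\|_{\psi_n}$, Lemma \ref{dens} gives
$$\limsup\|f_n\|_{\phi_n}\le\|f\|_\phi+\eps(R).$$
On $D(0;R)$ we have $f-f_n=v_n$. By \eqref{pt}, $\limsup_n\sup_E|f-f_n|\le C_E\,\eps(R)$ for each compact set $E\subset D(0;R-1)$. Since $\eps(R)\to0$ as $R\to\infty$, a diagonal argument proves (a).

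(b) Fix $w$, and let $k$ be a subsequential limit of the functions $L_n(\cdot,w)$, whose squared norms are $L_n(w,w)$. Then $k\in\calH_-$, and $\|k\|_\phi^2\le k(w)$ by Lemma \ref{dens}. Apply (a) to $f=L(\cdot,w)$. From $|f_n(w)|^2\le L_n(w,w)\|f_n\|_{\phi_n}^2$ we get $L(w,w)\le k(w)$. Therefore
$$\|k-L(\cdot,w)\|_\phi^2=\|k\|_\phi^2-2k(w)+L(w,w)\le0.$$
Thus $L_n\to L$ pointwise. The convergence is locally uniform because the $L_n$ are locally bounded and holomorphic in $(z,\bar w)$.
\end{proof}

\subsection{Proof of Theorem \ref{bulk}}
The function $n\check Q(p_n+r_nz)$ has Laplacian $\nu_n$. By Lemma \ref{norm} we can choose $H_n$ in \eqref{resc} so that $\psi_n\to\phi$ in $L^1_\loc$. On each compact set $\phi_n=\psi_n$ a.e. for large $n$, so (P2) holds with $\psi=\phi$. Then $\calH_-=L^2_a(\mu_\phi)$, and this space contains all limit functions by Lemma \ref{dens}. Proposition \ref{main} and Lemma \ref{dens} give the first assertion.

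Under \eqref{candec} we have $n(Q-h)(r_nz)\to Q_0(z)$ locally uniformly. Since $Q=\check Q$ a.e. near $0$, it follows that $Q_0$ is subharmonic and $\nu_n\to\Lap Q_0$ vaguely. This measure has no atoms because $Q_0$ is continuous. \qed

\section{Blow-ups of the droplet}\label{s3}

In this section and the next we work under the hypotheses of Theorem \ref{edge}. Fix $s>1$ such that $q\in L^s_\loc$, and write $\bfu=Q-\check Q$.

Where $Q$ is continuous, the sub-mean value property shows that $\check Q\le Q$ at every point. Hence $\check Q=Q$ on $S$, and $\check Q$ is continuous on $\C$ by the continuity principle for logarithmic potentials.

Near $0$, the function $\bfu\ge0$ is subharmonic on $\{\bfu>0\}$, and it trivially has the sub-mean value property at its zeros. So $\bfu$ is subharmonic, that is, $\sigma\le\Lap Q$. It follows that $\bfu\in W^{2,s}$ near $0$, and therefore $\Lap\bfu=0$ a.e. on $\{\bfu=0\}$. Thus
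\begin{equation}\label{obst}
\Lap\bfu=\Lap Q\cdot\1_{\C\setminus S}=\Lap Q\cdot\1_{\{\bfu>0\}}\qquad\text{near }0.
\end{equation}

\begin{lem}\label{blow}
Every subsequence has a further subsequence satisfying \eqref{bl}. The limit satisfies $u\ge0$, $u(0)=0$ and $\Lap u=q\1_{\C\setminus\Gamma}$. If $\Gamma$ has positive area, then $u$ is determined by $q$ and by the class of $\Gamma$ modulo null sets.
\end{lem}

\begin{proof}
In both cases (A) and (B), $q_n(z):=nr_n^2\Lap Q(p_n+r_nz)\to q(z)$ in $L^s_\loc$. On any fixed disk and for large $n$, we have $u_n\ge0$, $u_n(0)=0$ and $\Lap u_n=q_n\1_{\C\setminus S_n}$.

On $D(0;R)$, write $u_n$ as the potential of the restriction of $\Lap u_n$ to that disk, plus a harmonic function. The potentials are uniformly bounded and equicontinuous. The harmonic parts are bounded below and bounded at $0$, hence locally bounded by Harnack's inequality. So along a subsequence $u_n\to u$ locally uniformly, and $\1_{S_n}\to\theta$ weak-star in $L^\infty$.

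Then $\Lap u=q(1-\theta)$, and clearly $\theta=0$ a.e. on $\{u>0\}$. Since $u\in W^{2,s}_\loc$, we have $\Lap u=0$ a.e. on $\Gamma$, so $\theta=1$ there. Weak convergence of indicators to an indicator implies convergence in $L^1_\loc$.

Two limits with the same $\Gamma$ differ by a harmonic function which vanishes a.e. on $\Gamma$. This gives the last claim.
\end{proof}

\begin{lem}\label{shape}
In case {\rm(A)}, $\Gamma$ is a cone with vertex $0$. In case {\rm(B)}, $\Gamma$ is convex.
\end{lem}

\begin{proof}
In case (B), the Harnack argument applied to $R^{-2}u(Rz)$ shows that $u(z)=O(|z|^2)$. A theorem of Caffarelli (\cite{Ca}, see also \cite[Chapter 5]{PSU}) states that a nonnegative solution of $\Lap u=\mathrm{const.}\,\1_{\{u>0\}}$ in the whole plane, with $u(0)=0$ and at most quadratic growth, is convex. Hence $\Gamma$ is convex.

In case (A) we use a form of Weiss' monotonicity argument \cite{We}. The $u_n$ are uniformly bounded on $D(0;2)$, so $\bfu=O(|\zeta|^{2\lambda})$. Interior estimates then give $\nabla\bfu=O(|\zeta|^{2\lambda-1})$. Thus
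$$v(t,\vartheta)=e^{-2\lambda t}\,\bfu(e^{t+i\vartheta})$$
is bounded, together with its gradient, on a half-cylinder $t\le t_0$. It is of class $C^1\cap W^{2,2}_\loc$, and by \eqref{obst}
$$v_{tt}+4\lambda v_t+4\lambda^2v+v_{\vartheta\vartheta}=4\bigl(q(e^{i\vartheta})+O(e^{\epsilon t})\bigr)\1_{\{v>0\}}.$$
Multiply by $v_t$, which vanishes where $v=0$, and integrate in $\vartheta$. This gives
$$4\lambda\int v_t^2\,d\vartheta=\frac d{dt}\int\Bigl(4q(e^{i\vartheta})v+\tfrac12v_\vartheta^2-\tfrac12v_t^2-2\lambda^2v^2\Bigr)d\vartheta+O(e^{\epsilon t}).$$
The integral on the right is bounded, so $v_t$ is square integrable on the half-cylinder. Since $u_n(e^{t+i\vartheta})=e^{2\lambda t}v(t+\log r_n,\vartheta)$, the limit $u$ is homogeneous of degree $2\lambda$.
\end{proof}

\section{Universality at boundary points}\label{s4}

Fix a subsequence satisfying \eqref{bl}, and put
$$\phi=Q_0,\qquad\psi=Q_0-u.$$
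Then $\psi$ is continuous and subharmonic, with $\Lap\psi=q\1_\Gamma$. By \eqref{obst}, $\nu_n=q_n\1_{S_n}\to q\1_\Gamma$ in $L^s_\loc$. Lemma \ref{norm} provides $H_n$ such that $\psi_n\to\psi$ and $\phi_n=\psi_n+u_n\to\phi$ locally uniformly. So (P1) and (P2) hold.

\subsection{Growth of limit functions}

\begin{lem}\label{growth}
There is a number $N$ such that every limit function $f$ satisfies $|f(z)|^2\le C_f(1+|z|)^Ne^{\psi(z)}$. In particular $f\in\calH_\Gamma$.
\end{lem}

\begin{proof}
Let $\alpha\le1$ be a H\"older exponent of $Q$, and put $M=2\lambda/\alpha$. Let $z\in S_n$ with $|z|\ge2$, and put $t=|z|^{-M}$. We claim that the mean of $\phi_n$ over $D(z;t)$ is at most $\phi_n(z)+C$ for large $n$.

Fix a small $\eps>0$. If $r_n|z|\le\eps$, then \eqref{hyp} gives $\Lap\phi_n\le C|z|^{2\lambda-2}$ on $D(z;t)$. The mean therefore exceeds $\phi_n(z)$ by at most $Ct^2|z|^{2\lambda-2}\le C$. If $r_n|z|>\eps$, the harmonic term in $\phi_n$ does not contribute to the excess, which is at most $Cnt^\alpha\le Cn(r_n/\eps)^{2\lambda}\le C$. This proves the claim.

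Let $f_n\in\calH_n$ with $\|f_n\|_{\phi_n}\le1$, and put $N=2M+2$. Since $\phi_n=\psi_n$ on $S_n$ and $c>-1$, the claim and \eqref{pt} show that
$$G_n(z):=\log|f_n(z)|^2-\psi_n(z)-N\log|z|\le C$$
on $S_n\cap\{|z|\ge2\}$. The same bound holds on $|z|=2$, where $f_n$ and $\psi_n$ are uniformly bounded.

The function $G_n$ is upper semicontinuous, and it is subharmonic on $\{|z|>2\}\setminus S_n$. It tends to $-\infty$ at infinity, because $|f_n|^2e^{-\psi_n}=O(|z|^{-2})$ by \eqref{resc}. By the maximum principle, $G_n\le C$ on $\{|z|\ge2\}$. It remains to let $n\to\infty$ and to recall Lemma \ref{dens}.
\end{proof}

\subsection{A density theorem}

\begin{lem}\label{mult}
Suppose that $\Gamma$ has infinite area, and let $k\ge1$. For large $R$ there are continuous functions $m_R$ on $\C$ with the following properties, where $C$ does not depend on $R$.
\begin{itemize}
\item[(a)] $|m_R|\le C$, and $m_R\to1$ pointwise as $R\to\infty$.
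\item[(b)] For fixed $R$, $m_R(z)=O(|z|^{-k-1})$ as $z\to\infty$.
\item[(c)] $\dbar m_R$ is a function with compact support in $\{|z|\ge R/2\}$, and $|\dbar m_R|^2\le Cq\1_\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
In case (A), $\Gamma$ is a cone, and $E=\Gamma\cap\{1\le|w|\le2\}$ has positive area. The functions $w^{-1},1,\ldots,w^{k-1}$ are linearly independent on $E$. So there is a bounded function $\beta$, vanishing off $E$, with
\begin{equation}\label{mom}
\int\beta(w)w^{-1}=1,\qquad\int\beta(w)w^j=0\quad(0\le j<k).
\end{equation}
The function $m(z)=\int\beta(w)(w-z)^{-1}\,dA(w)$ is bounded and continuous. It satisfies $m(0)=1$, $m(z)=O(|z|^{-k-1})$ and $\dbar m=-\beta$. Put $m_R(z)=m(z/R)$. Then $\dbar m_R$ is $O(1/R)$ and vanishes off $RE\subset\Gamma$. On $RE$ we have $q\ge C^{-1}R^{2\lambda-2}\ge C^{-1}R^{-2}$, which gives (c).

In case (B), $\Gamma$ is closed, convex and unbounded, and it has interior points. It therefore contains the closed $\delta$-neighbourhood of a ray $z_0+e^{i\vartheta}[0,\infty)$, for some $\delta>0$. Choose $\beta\in C_0^\infty(1,2)$ satisfying \eqref{mom} with respect to length measure, and put
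$$m(z)=\int_1^2\frac{\beta(t)}{t-z}\,dt.$$
Since $\beta$ is smooth, $m$ is bounded. It is holomorphic off $[1,2]$, and again $m(0)=1$ and $m(z)=O(|z|^{-k-1})$.

Let $m_R$ be the convolution of $m(e^{-i\vartheta}(z-z_0)/R)$ with a fixed smooth radial probability density supported in $D(0;\delta)$. Then $m_R$ and $\dbar m_R$ are bounded independently of $R$. By the mean value property, the convolution changes nothing outside the $\delta$-neighbourhood of the segment $z_0+e^{i\vartheta}[R,2R]$. That neighbourhood lies in $\Gamma$ and $q$ is constant, so (a)--(c) follow.
\end{proof}

\begin{lem}\label{dense}
If $\Gamma$ has infinite area, then $\calH_\Gamma\subset\calH_-$.
\end{lem}

\begin{proof}
Let $f\in\calH_\Gamma$, with exponent $N$, and take $k>N/2+c$ in Lemma \ref{mult}. By (b), $m_Rf\in L^2(\mu_\psi)$.

The measure $\Lap\psi=q\1_\Gamma$ has infinite mass. So Lemma \ref{charge} applies to $\omega=\psi$ and $b=q\1_\Gamma$, with a fixed $\rho$, for all large $R$. By (c), and since $\psi=\phi$ on $\Gamma$, we obtain a solution of $\dbar v_R=f\dbar m_R$ with
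$$\|v_R\|_\psi^2\le C\int_{\Gamma\cap\{|z|\ge R/2\}}|f|^2\,d\mu_\phi\to0,\qquad(R\to\infty).$$
Now $f_R=m_Rf-v_R$ belongs to $L^2_a(\mu_\psi)$. By (a) and dominated convergence,
$$\|f_R-f\|_\phi\le\|(m_R-1)f\|_\phi+\|v_R\|_\psi\to0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
(i) Proposition \ref{main}(a), Lemma \ref{growth} and Lemma \ref{dense} give, in turn,
$$\calH_-\subset\{\text{limit functions}\}\subset\calH_\Gamma\subset\calH_-.$$
So $\calH_\Gamma=\calH_-$ is closed, and Proposition \ref{main}(b) gives the convergence.

To find the dimension, let $\eta$ be the restriction of $\Lap\psi$ to a large disk, and let $M$ be its mass. For a continuous subharmonic $\Psi$ there is an entire $f\ne0$ with $\int|f|^2(1+|z|^2)^{-3}e^{-\Psi}<\infty$, by \cite[Theorem 4.4.4]{Ho}. Taking $\Psi=\psi-U^\eta$, we find that $z^jf\in L^2_a(\mu_\psi)$ for $0\le j\le M-3-c$. Here $M$ can be arbitrarily large.

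(ii) By Lemma \ref{shape}, $\Gamma$ is either bounded or a null set. Hence $\psi=U^\eta+\re H$, where $\eta=q\1_\Gamma$ has compact support and $H$ is entire. By Lemma \ref{growth} and Liouville's theorem, each limit function has the form $Pe^{H/2}$, where $P$ is a polynomial of degree at most $N/2+\eta(\C)$. These functions span a space of some finite dimension $J$.

The kernels $L_n$ form a normal family. If $L$ is a limit point, then each $L(\cdot,w)$ is a limit function, so $L$ has rank at most $J$. The $(J+1)$-point function of the corresponding field therefore vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strip}]
Write $x=\re z$ and take $\phi=2x^2$. By the uniqueness in Lemma \ref{blow}, $u=2\dist(x,[a,b])^2$. Thus $\psi=2x^2$ for $a\le x\le b$, and $\psi$ is continued by its tangent lines outside this interval.

By the Paley-Wiener theorem, $L^2_a(\mu_\phi)$ consists of the functions $f(z)=\int_\R g(t)e^{2tz}\,dt$ for which
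$$\|f\|_\phi^2=\sqrt{\pi/2}\int_\R|g(t)|^2e^{2t^2}\,dt<\infty.$$
Plancherel's theorem also gives
$$\|f\|_\psi^2=\int_\R|g(t)|^2\int_\R e^{4tx-\psi(x)}\,dx\,dt.$$
The inner integral is locally bounded for $t\in(a,b)$ and infinite for all other $t$. Hence $\calH_\Gamma=\calH_-$ consists of those $f$ for which $g$ vanishes off $(a,b)$. Its reproducing kernel is
$$\sqrt{2/\pi}\int_a^be^{2t(z+\bar w)-2t^2}\,dt=\frac{e^{(z+\bar w)^2/2}}{\sqrt{2\pi}}\int_{2a}^{2b}e^{-(z+\bar w-t)^2/2}\,dt.$$
Inserting this in \eqref{kern} gives the stated kernel, up to a cocycle.
\end{proof}

\section{A Central Limit Theorem}\label{s5}

We now assume the hypotheses of Theorem \ref{clt}, and put $r_n=n^{-1/2\lambda}$. We let $c$ vary in a compact subset of $(-1,\infty)$, and all estimates will be uniform in $c$. After a change on a null set we have $Q=\check Q$ near $0$, and this function is continuous there.

Let $\tau_n$ be the uniform probability measure on the annulus $\rho_0r_n/2<|\zeta|<\rho_0r_n$. On this annulus $n\Lap Q\ge C^{-1}\rho_0^{2\lambda}(\rho_0r_n)^{-2}$ for large $n$. Write $c=c_+-c_-$ with $c_\pm=\max(\pm c,0)$. We can then fix $\rho_0$ so large that $c_+\tau_n\le n\sigma$ for all large $n$. The function
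$$\Psi_n=n\check Q-c_+U^{\tau_n}+c_-\log|\zeta|^2$$
is subharmonic. Since $U^{\tau_n}\ge\log|\zeta|^2$, with equality for $|\zeta|\ge\rho_0r_n$, we have $\Psi_n\le nV_n$ a.e., with equality on $\{\rho_0r_n\le|\zeta|\le\eps_0\}$ for a fixed $\eps_0>0$. At infinity $\Psi_n=(n-c)\log|\zeta|^2+O(1)$. Hence every entire function in $L^2(e^{-\Psi_n})$ lies in $\Pol(n)$.

Put $d_n(\zeta)=(nq(\zeta))^{-1/2}$, and note that $d_n(\zeta)/|\zeta|\le C(r_n/|\zeta|)^\lambda$.

\begin{lem}\label{gin}
Given $\delta,M>0$, there are $\rho$, $\eps>0$ and $n_0$ such that
$$\Bigl|\,d_n(\zeta)^4\,|\bfK_n(\zeta,\zeta+d_n(\zeta)w)|^2-e^{-|w|^2}\Bigr|\le\delta$$
whenever $n\ge n_0$, $\rho r_n\le|\zeta|\le\eps$ and $|w|\le M$.
\end{lem}

\begin{proof}
If not, the inequality fails along a sequence of charges $c$ and points $\zeta$ with $\zeta\to0$ and $|\zeta|/r_n\to\infty$. Rescale $nV_n$ and $\Psi_n$ about $\zeta$ at the scale $d_n(\zeta)$. On each compact set the two rescaled functions eventually agree, and their Laplacians tend uniformly to $1$.

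After the normalization of Lemma \ref{norm}, they satisfy (P1) and (P2) with charge $0$ and $\phi=\psi=|z|^2$, and they converge locally uniformly. By Proposition \ref{main}, $L_n(z,w)\to e^{z\bar w}$ locally uniformly. This is a contradiction.
\end{proof}

For a function $g$ on $\C$ we put
\begin{equation}\label{var}
\calV(g)=\frac12\iint|g(\zeta)-g(\eta)|^2|\bfK_n(\zeta,\eta)|^2=\sum_{j=0}^{n-1}\dist(ge_j,\Pol(n))^2,
\end{equation}
where the distance is taken in $L^2(e^{-nV_n})$. Then $\calV^{1/2}$ is a seminorm, $\calV(g)\le\int|g|^2\bfR_n$, and $\calV(g)=\Var\sum g(\zeta_j)$ for real $g$. Below we bound $\calV$ from above by H\"ormander's estimate and from below by local asymptotics, a method which goes back to Berman \cite{Be}.

\begin{lem}\label{varlem}
$\Var Y_n=\bigl(\frac1{4\lambda}+o(1)\bigr)\log n$.
\end{lem}

\begin{proof}
Fix $M\ge1$ and $0<\delta<1/2$, and choose $\rho,\eps$ as in Lemma \ref{gin}. We may increase $\rho$ and decrease $\eps$ so that $\rho>\rho_0$, $2\eps<\eps_0$, $\Lap Q\ge(1-\delta)q$ on $D(0;2\eps)$, and $Md_n(\zeta)\le\delta|\zeta|$ for $|\zeta|\ge\rho r_n$. Write $\log|\zeta|=g_1+g_2+g_3$, where
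$$g_1=\min\Bigl(0,\log\frac{|\zeta|}{\rho r_n}\Bigr),\qquad g_3=\max(\log|\zeta|,\log\eps).$$
Then $g_2$ is Lipschitz with compact support. It equals $\log(|\zeta|/\eps)$ on the annulus $A=\{\rho r_n\le|\zeta|\le\eps\}$, and it is locally constant off $A$.

\smallskip

\textit{The inner part.} Rescale about $0$. By Lemma \ref{norm} the weights $\phi_n$ can be chosen to converge locally uniformly. Then \eqref{pt} gives $r_n^2\bfR_n(r_nz)\le C|z|^{2c}$ for $|z|\le\rho$. Hence $\calV(g_1)\le\int g_1^2\,\bfR_n=O(1)$.

\smallskip

\textit{The outer part.} The function $g_3$ has Lipschitz constant $1/\eps$. Applying \eqref{var} to $g(\zeta)=\zeta$, for which only the last term of the sum is nonzero, we get
$$\calV(g_3)\le\eps^{-2}\int|\zeta|^2|e_{n-1}|^2e^{-nV_n}.$$
By \eqref{pt} in the unscaled variable, $|e_{n-1}|^2\le e^{Cn}$ on a fixed disk about $0$. The maximum principle then gives $|e_{n-1}(\zeta)|^2\le e^{Cn}|\zeta|^{2n}$ for $|\zeta|\ge1$. By \eqref{gro}, the part of the last integral over $\{|\zeta|>R\}$ tends to $0$ for a sufficiently large fixed $R$. The remaining part is at most $R^2$. So $\calV(g_3)=O(1)$.

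\smallskip

\textit{The main part.} By Lemma \ref{hor}(a) there is a solution of $\dbar v=e_j\dbar g_2$ with
$$\int|v|^2e^{-nV_n}\le\int|v|^2e^{-\Psi_n}\le\int_A\frac{|e_j|^2e^{-nV_n}}{4|\zeta|^2(1-\delta)nq}.$$
The function $g_2e_j-v$ is entire and lies in $L^2(e^{-\Psi_n})$, hence in $\Pol(n)$. Lemma \ref{gin} gives $\bfR_n\le(1+\delta)nq$ on $A$. Summing over $j$ in \eqref{var}, we obtain
$$\calV(g_2)\le\frac{1+\delta}{1-\delta}\int_A\frac{1}{4|\zeta|^2}=\frac{1+\delta}{1-\delta}\cdot\frac{\log n}{4\lambda}+O(1).$$

For a lower bound, restrict the double integral in \eqref{var} to $2\rho r_n\le|\zeta|\le\eps/2$ and $\eta=\zeta+d_n(\zeta)w$ with $|w|\le M$. Then $\eta\in A$ and
$$g_2(\eta)-g_2(\zeta)=\frac{d_n(\zeta)}{|\zeta|}\Bigl(\re\frac{w\bar\zeta}{|\zeta|}+O(\delta M)\Bigr).$$
Lemma \ref{gin} yields
$$\calV(g_2)\ge\Bigl(\int_{|w|\le M}|w|^2e^{-|w|^2}-C\delta M^4\Bigr)\frac{\log n}{4\lambda}-O(1),$$
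with an absolute constant $C$.

Finally, $(\Var Y_n)^{1/2}=\calV(g_2)^{1/2}+O(1)$. We divide by $\sqrt{\log n}$ and let first $n\to\infty$, then $\delta\to0$, and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
As in \cite{AKS}, we vary the charge. Let
$$F_n(t)=\log\bfE_n\,e^{2t(Y_n-\bfE_nY_n)}.$$
Weighting the law by $e^{2tY_n}$ replaces $c$ by $c+t$. Hence $F_n''(t)$ is four times the variance of $Y_n$ in the ensemble with charge $c+t$. By Lemma \ref{varlem}, $F_n''(t)=(1/\lambda+o(1))\log n$, uniformly on compact subsets of $(-1-c,\infty)$. Since $F_n(0)=F_n'(0)=0$, two integrations give the first assertion.

In particular $F_n(t/\sqrt{\log n})\to t^2/2\lambda$ for each real $t$. This convergence of moment generating functions proves the second assertion.
\end{proof}

\end{document}
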